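\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Sharp spectral asymptotics for stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second order behaviour of the eigenvalue counting function $N$ of the $\alpha$-stable tree for every $\alpha\in(1,2]$. With $\gamma=\alpha/(2\alpha-1)$, the error $N(\lambda)-C\lambda^\gamma$ in Weyl's law has Gaussian fluctuations of order $\lambda^{\gamma/2}$, with strictly positive variance, and satisfies a law of the iterated logarithm. For $\alpha<2$ this disproves a conjecture of Croydon and Hambly, which predicted stable fluctuations of a larger order. For $\alpha=2$ it confirms the positivity of the variance conjectured by Charmoy, Croydon and Hambly. We also expand the mean of $N$ up to an error $o(1)$, with an explicit constant term. The proofs rest on cutting the tree at a single branch point, which changes the counting function by at most one.
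\end{abstract}

\section{Introduction}

The $\alpha$-stable trees, $\alpha\in(1,2]$, are the random compact real trees that appear as scaling limits of large critical Galton-Watson trees. The case $\alpha=2$ is the continuum random tree. Each of them carries a natural Laplacian, and Croydon and Hambly \cite{CH08}, \cite{CH10} showed that its eigenvalues obey a Weyl law. This article concerns the error in that law. We find its limiting distribution, its almost-sure envelope, and its mean.

Some notation is needed for the statements; details are in Section \ref{formsec}. Let $(\ct,d)$ be the $\alpha$-stable tree, with root $\rho$ and mass measure $\mu$ of total mass one, defined under a probability measure $\bp$ with expectation $\be$. Let $(\ce,\cf)$ be the Dirichlet form on $L^2(\ct,\mu)$ whose resistance metric is $d$. We write $N(\lambda)$ for the number of its eigenvalues in $[0,\lambda]$, counted with multiplicity, and set
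\[\gamma:=\frac{\alpha}{2\alpha-1}.\]
Theorem 1.1 of \cite{CH10} states that $N(\lambda)\sim C\lambda^\gamma$ almost surely, for a deterministic $C$, and that the error is $O(\lambda^{1/(2\alpha-1)+\eps})$ in mean and in probability. For $\alpha=2$, the error in the mean is shown there to be $O(1)$. Our main result is the following.

\begin{thm}\label{mainthm}
Let $\alpha\in(1,2]$. There are constants $C,V\in(0,\infty)$ and $C'\in[0,\infty)$, with $C'>0$ exactly when $\alpha<2$, for which the following hold.\\
(a) As $\lambda\to\infty$,
\[\be N(\lambda)=C\lambda^{\gamma}+C'\lambda^{1-\gamma}+C''+o(1),\qquad
C'':=\begin{cases}\dfrac{\alpha^2-\alpha-1}{\alpha(2\alpha-1)},&\alpha<2,\\[2mm] 1/3,&\alpha=2.\end{cases}\]
(b) As $\lambda\to\infty$, $\lambda^{-\gamma/2}(N(\lambda)-C\lambda^\gamma)$ converges in distribution, and with all moments, to a centred normal random variable of variance $V$.\\
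(c) $\bp$-a.s.,
\[\limsup_{\lambda\to\infty}\frac{N(\lambda)-C\lambda^\gamma}{\sqrt{2V\lambda^\gamma\ln\ln\lambda}}=1,\qquad
\liminf_{\lambda\to\infty}\frac{N(\lambda)-C\lambda^\gamma}{\sqrt{2V\lambda^\gamma\ln\ln\lambda}}=-1.\]
\end{thm}

\begin{rem}\label{mainrem}
We also have $|\be N(\lambda)-C\lambda^\gamma-C'\lambda^{1-\gamma}|\le 3$ for every $\lambda\ge0$. The constants $C$, $C'$ and $V$ are obtained as integrals, which we do not evaluate in closed form. Parts (b) and (c) are unchanged if a Dirichlet condition is imposed at finitely many points.
\end{rem}

Part (b) has a functional version. Put $\bar N(t):=e^{-t/2}(N(e^{t/\gamma})-Ce^t)$.

\begin{thm}\label{functhm}
As $T\to\infty$, the process $(\bar N(T+t))_{t\in\br}$ converges in distribution, in the Skorohod space, to a continuous centred stationary Gaussian process $Z$. The covariance $R(t):=\be Z(0)Z(t)$ satisfies $R(0)=V$ and $R(t)\to0$ as $t\to\infty$.
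\end{thm}

These results answer two questions. At the end of Section 5 of the arXiv version of \cite{CH10}, it is conjectured that the error in Weyl's law, divided by $\lambda^{1/(2\alpha-1)}$, converges to an $\alpha$-stable random variable. For $\alpha<2$ we have $1-\gamma<\gamma/2<1/(2\alpha-1)$, so by part (c) this ratio tends to zero almost surely, and the conjecture is false. For $\alpha=2$, Charmoy, Croydon and Hambly \cite{CCH} proved the convergence in distribution in part (b) with a variance $V\ge0$. They conjectured that $V>0$, which we prove. The constant $1/3$ in part (a) identifies the bounded second term in the mean discussed in \cite{CH10} and \cite{CCH}.

Comparing counting functions across a self-similar decomposition, and then applying renewal theory, is the method of \cite{CH08} and \cite{CH10}. The latter paper cuts the tree along a spine, which produces an error from every subtree large enough to carry an eigenvalue. We use instead the decomposition at one branch point, due to Aldous \cite{Ald} for $\alpha=2$ and to Chee, Rembart and Winkel \cite{CRW} in general. Infinitely many subtrees meet at that point when $\alpha<2$, but separating them is a perturbation of rank one. Our use of conditional independence along a cut-set follows Jagers and Nerman \cite{JN} and \cite{CCH}; see \cite{JaNe} for the related theory of fragmentation trees. The recent central limit theorems for general branching processes in \cite{IKM} and \cite{BC} do not cover our setting. They require $\sum_i\be\Delta_i^s<\infty$ for some $s<1/2$, where the $\Delta_i$ are the masses of the subtrees, and this fails for $\alpha<2$. They also exclude characteristics that depend on all generations of descendants.

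The results transfer to the heat kernel $p_t(x,y)$ of $(\ce,\cf,\mu)$ through the identity
\begin{equation}\label{trace}
\int_\ct p_t(x,x)\mu(dx)=\int_0^\infty N(y/t)e^{-y}dy.
\end{equation}
Part (a) below follows from Theorem \ref{mainthm}(a), dominated convergence and the invariance of $\ct$ under uniform re-rooting (\cite{DL}, Proposition 4.8). Part (b) is proved in Section \ref{gausssec}.

\begin{cor}\label{heat}
The following hold as $t\to0$.\\
(a) Both $\be p_t(\rho,\rho)$ and $\be\int_\ct p_t(x,x)\mu(dx)$ are equal to
\[C\Gamma(1+\gamma)t^{-\gamma}+C'\Gamma(2-\gamma)t^{\gamma-1}+C''+o(1).\]
(b) The quantity $t^{\gamma/2}(\int_\ct p_t(x,x)\mu(dx)-C\Gamma(1+\gamma)t^{-\gamma})$ converges in distribution to a centred normal random variable of strictly positive variance.
\end{cor}

In Section \ref{formsec} we collect the facts we need about Dirichlet forms on trees and describe the decomposition. Section \ref{meansec} gives the first two terms of the mean. Section \ref{secondsec} treats moments and covariances, including the positivity of $V$, and Section \ref{gausssec} contains the Gaussian limits and the law of the iterated logarithm. The constant $C''$ is found in Section \ref{constsec}. An appendix deals with Poisson-Dirichlet sums. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\bp)$. The letter $c$ denotes a finite positive constant that may change from line to line, and may depend on $\alpha$ and on fixed exponents such as $p$.

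\section{Dirichlet forms and recursive branch point decomposition}\label{formsec}

To begin with, let $(\ct,d)$ be a deterministic compact real tree and $\mu$ a finite non-atomic Borel measure of full support. The form $(\ce,\cf)$ is that of \cite{Kig}, Theorem 5.4. The energy $\ce(f,f)$ is the integral of $|\nabla f|^2$ against length measure, and $\cf$ consists of the absolutely continuous functions of finite energy (see \cite{AEW}, where the normalisation differs by a factor of two). The domain $\cf$ is dense in $C(\ct)$ and embeds compactly in $L^2(\ct,\mu)$, and
\begin{equation}\label{res}
|f(x)-f(y)|^2\le d(x,y)\ce(f,f).
\end{equation}
For a finite set $F\subseteq\ct$, let $N^F$ be the eigenvalue counting function of $\ce$ restricted to the functions that vanish on $F$. We abbreviate $N^{\{w\}}$ to $N^w$. The next lemma is standard; compare \cite{CH10}, Section 2.

\begin{lem}\label{basic}
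(a) If $F\subseteq F'$, then $0\le N^F-N^{F'}\le\#(F'\setminus F)$.\\
(b) If $F\ne\emptyset$, then $N^F$ is the sum of the counting functions of the closures of the components of $\ct\setminus F$, each with a Dirichlet condition at its points in $F$.\\
(c) For $w\in\ct$, the eigenvalues counted by $N^w$ satisfy $\sum_k1/\lambda_k^w\le\mu(\ct)\diam\ct$. In particular, $N^w(\lambda)\le\lambda\mu(\ct)\diam\ct$.
\end{lem}
\begin{proof}
Part (a) is the min-max principle. For (b), both the energy and the squared $L^2$ norm are sums over the components. Conversely, functions $f_i$ on the closed components that vanish on $F$ and have summable energies join to form an element of $\cf$, because $\sup|f_i|\to0$ by (\ref{res}). So the form is an orthogonal direct sum. For (c), let $\phi_k$ be orthonormal eigenfunctions. The functions $\phi_k/\sqrt{\lambda_k^w}$ are orthonormal for $\ce$, so Bessel's inequality and (\ref{res}) give $\sum_k\phi_k(y)^2/\lambda_k^w\le d(w,y)$. Now integrate over $y$.
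\end{proof}

Suppose that $\mu(\ct)=1$. For $w\in\ct$ and $z>0$, define
\[K_w(z):=\inf\Big\{z^{-1}\ce(f,f)+\int_\ct f^2d\mu:\ f\in\cf,\ f(w)=1\Big\}\le1.\]
Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues counted by $N$, with orthonormal eigenfunctions $\phi_k$. The second identity below is Krein's spectral shift formula for a rank one perturbation.

\begin{lem}\label{krein}
The function $K_w$ is strictly decreasing, and
\[\frac1{K_w(z)}=\sum_{k\ge0}\frac{z\phi_k(w)^2}{\lambda_k+z},\qquad
-\ln K_w(z)=\int_0^\infty\big(1+N^w(\lambda)-N(\lambda)\big)\frac{z\,d\lambda}{\lambda(\lambda+z)}.\]
\end{lem}
\begin{proof}
Give $\cf$ the inner product $\ce(f,g)+z\int fg\,d\mu$. Evaluation at $w$ is represented by $g_z=\sum_k\phi_k(w)\phi_k/(\lambda_k+z)$. Hence $zK_w(z)=1/g_z(w)$, which is the first identity. It gives $K_w(0+)=1$. It also gives strict monotonicity: if $\phi_k(w)=0$ for all $k\ge1$, then $f(w)=\int f\,d\mu$ for all $f\in\cf$, which is impossible.

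The functions vanishing at $w$ form the orthogonal complement of $g_z$. Computing the trace of the quadratic form $\int f^2d\mu$ in two orthonormal bases, we get
\[\sum_k\frac1{\lambda_k+z}-\sum_k\frac1{\lambda_k^w+z}=\frac{\int g_z^2d\mu}{g_z(w)}=-\frac{d}{dz}\ln g_z(w).\]
Thus $-(\ln K_w)'(z)=\int_0^\infty(1+N^w(\lambda)-N(\lambda))(\lambda+z)^{-2}d\lambda$, and we integrate from zero.
\end{proof}

From now on $\ct$ is the $\alpha$-stable tree. We put $\beta:=1-1/\alpha$, so that $1/\gamma=1+\beta$ and $\beta\gamma=1-\gamma$. Let $\sigma$ be a $\mu$-random point and $L:=d(\rho,\sigma)$. We use three known facts.
\begin{itemize}
\item The law of $(\ct,d,\mu,\rho,\sigma)$ is unchanged when $\rho$ and $\sigma$ are exchanged (\cite{DL}, Proposition 4.8).
\item All moments of $\diam\ct$ are finite (\cite{CH10}, proof of Lemma 3.5).
\item Up to a constant factor, $L$ has a size-biased Mittag-Leffler distribution (see \cite{CRW}, Section 2.3). So $L$ has unbounded support and $\be L^{-1}<\infty$.
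\end{itemize}

Choose another $\mu$-random point $\sigma'$, and let $b$ be the branch point of $\rho,\sigma,\sigma'$. Let $\ct_1,\ct_2,\ct_3$ be the closures of the components of $\ct\setminus\{b\}$ that contain $\rho,\sigma,\sigma'$ respectively. When $\alpha<2$ there are infinitely many other components, whose closures $\ct_4,\ct_5,\dots$ we list by decreasing mass. Set $\Delta_i:=\mu(\ct_i)$, and equip $\ct_i$ with the metric $\Delta_i^{-\beta}d$ and the measure $\Delta_i^{-1}\mu$. Mark in it the points $\rho_i:=b$ and $\sigma_i$, where $\sigma_1:=\rho$, $\sigma_2:=\sigma$, $\sigma_3:=\sigma'$, and the remaining $\sigma_i$ are sampled independently from the normalised measures. The following is \cite{CRW}, Theorem 3.5, combined with the symmetry of the two marked points. For $\alpha=2$ it is \cite{Ald}, Theorem 2.

\begin{propn}\label{decomp}
The normalised marked trees $\ct_i$ are independent copies of $(\ct,d,\mu,\rho,\sigma)$, and are independent of $(\Delta_i)_i$. With $\Delta_*:=\sum_{i\ge4}\Delta_i$, the vector $(\Delta_1,\Delta_2,\Delta_3,\Delta_*)$ is Dirichlet $(\beta,\beta,\beta,1-2\beta)$, where $\Delta_*=0$ if $\alpha=2$. If $\alpha<2$, the sequence $P_j:=\Delta_{3+j}/\Delta_*$ is independent of this vector and is Poisson-Dirichlet $(1-\beta,1-2\beta)$.
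\end{propn}

In particular, $\Delta_1$ is beta $(\beta,1)$. By \cite{PY}, equation (6), we have for $s>1/\alpha$
\begin{equation}\label{psi}
\psi(s):=\sum_i\be\Delta_i^s=\frac{3\beta}{s+\beta}+\frac{\beta(1-2\beta)}{(s+\beta)(s+\beta-1)}=1-\frac{(s-1)(s-\beta)}{(s+\beta)(s+\beta-1)}.
\end{equation}

We repeat the decomposition inside each piece. This gives marked trees $(\ct_v,\rho_v,\sigma_v)$ and relative masses $\Delta_v$, indexed by finite words $v$, with $\ct_\emptyset=\ct$. The $\mu$-mass of $\ct_v$ is $D_v$, the product of the $\Delta_{v'}$ over the non-empty initial segments $v'$ of $v$. A subscript $v$ on any other quantity means that it is computed in the normalised tree $\ct_v$, and $\diam\ct_v$ refers to the normalised metric. By induction, $\ct_v$ meets $\{\rho,\sigma\}$ and the closure of $\ct\setminus\ct_v$ only within $\{\rho_v,\sigma_v\}$.

For $\eps\in(0,1]$, let
\[I_\eps:=\{v:D_v\ge\eps\},\qquad\Lambda_\eps:=\{vi:\ v\in I_\eps,\ vi\notin I_\eps\},\]
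and let $\cg_\eps$ be generated by $I_\eps$ and the $\Delta_{vi}$ with $v\in I_\eps$. The set $I_\eps$ is finite, since $\sum_v\be D_v^2<\infty$. Hence $\sum_{v\in\Lambda_\eps}D_v=1$, and, given $\cg_\eps$, the trees $(\ct_v)_{v\in\Lambda_\eps}$ are independent copies of $\ct$. As $\eps\downarrow0$, the $\cg_\eps$ increase to the $\sigma$-algebra $\cg$ generated by all the $\Delta_v$.

\begin{lem}\label{jensen}
Let $s>1$ and $p\ge1$. If $\Xi_v\ge0$ and $\be(\Xi_v^p\,|\,D_v)\le k^p$ for every $v$, then $\|\sum_vD_v^s\Xi_v\|_p\le ck$.
\end{lem}
\begin{proof}
The $D_v$ with $|v|=n$ sum to one, so Jensen's inequality gives
\[\be\Big(\sum_{|v|=n}D_v^s\Xi_v\Big)^p\le\be\sum_{|v|=n}D_v^{1+p(s-1)}\Xi_v^p\le k^p\psi(1+p(s-1))^n.\]
Since $\psi<1$ on $(1,\infty)$, we can take $p$th roots and sum over $n$.
\end{proof}

The masses determine the tree. Results of this kind appear in \cite{CH08} and \cite{CRW}, and the proof is short.

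\begin{lem}\label{endog}
Up to null sets, the isometry class of $(\ct,d,\mu,\rho)$ is $\cg$-measurable.
\end{lem}
\begin{proof}
We have $L=\sum_{v\in\{1,2\}^n}D_v^\beta L_v$. Given the masses of the first $n$ generations, the variance of $L$ therefore has expectation $(2\be\Delta_1^{2\beta})^n\var L=(2/3)^n\var L$. So $L$ is $\cg$-measurable, and so is every $L_v$. The distances between marked points of generation $n$ are sums of terms $D_v^\beta L_v$, in a deterministic pattern. Placing mass $D_v$ at $\rho_v$ thus gives a $\cg$-measurable space. It lies within Gromov-Hausdorff-Prohorov distance $\max_{|v|=n}D_v^\beta\diam\ct_v$ of $\ct$. The moment of order $2/\beta$ of this maximum is at most $c\psi(2)^n$, which tends to zero.
\end{proof}

\section{Mean spectral asymptotics}\label{meansec}

It is convenient to use the variable $x=\lambda^\gamma$. Set $X(x):=N^\rho(x^{1/\gamma})$. Multiplying distances by $\Delta^\beta$ and masses by $\Delta$ divides the eigenvalues by $\Delta^{1/\gamma}$. So Lemma \ref{basic}(a),(b) give
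\begin{equation}\label{evo}
X(x)=\eta(x)+\sum_iX_i(x\Delta_i),\qquad\eta(x):=(N^\rho-N^b)(x^{1/\gamma})\in\{-1,0,1\}.
\end{equation}
Both $X(x)$ and $|\eta(x)|$ are integers bounded by $x^{1/\gamma}\diam\ct$, and hence by any higher power of this quantity. Since $1<1/\gamma<2$, we get, for $p\ge1$ and $x>0$,
\begin{equation}\label{crude}
\|X(x)\|_p\le cx^2,\qquad\|\eta(x)\|_p\le c\min\{1,x^2\}.
\end{equation}
Define $m(x):=\be X(x)$, $u(x):=\be\eta(x)$ and
\[a_w(x):=\be(N-N^w)(x^{1/\gamma})\in[0,1],\qquad w\in\{\rho,b\},\]
so that $u=a_b-a_\rho$. The renewal equation that goes with (\ref{evo}) can be solved exactly. Put
\[A:=\frac{\beta(1+\beta)}{1-\beta},\qquad B:=\frac{2\beta(1-2\beta)}{1-\beta},\]
and note that $A+B/\beta=2-\beta$.

\begin{lem}\label{renew}
On $(0,1)$ we have $\sum_{v\ne\emptyset}\bp(D_v\in dy)=(Ay^{-2}+By^{-1-\beta})dy$. If $f$ is measurable, $|f(x)|\le cx^2$ for all $x>0$, and $g(x):=f(x)-\sum_i\be f(x\Delta_i)$, then
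\[f(x)=g(x)+Ax\int_0^xg(y)y^{-2}dy+Bx^\beta\int_0^xg(y)y^{-1-\beta}dy.\]
\end{lem}
\begin{proof}
For $s>1$, (\ref{psi}) gives
\[\sum_{v\ne\emptyset}\be D_v^s=\frac{\psi(s)}{1-\psi(s)}=\frac A{s-1}+\frac B{s-\beta},\]
which identifies the measure. Iterating the definition of $g$ leaves, after $n$ steps, a remainder of size at most $cx^2\psi(2)^n$. Hence $f(x)=\sum_v\be g(xD_v)$, and we change variables.
\end{proof}

For $s\in(0,1]$, let $\hat u(s):=\int_0^\infty u(y)y^{-1-s}dy$, which converges by (\ref{crude}). Define
\[C:=A\hat u(1),\qquad C':=B\hat u(\beta).\]

\begin{propn}\label{mean}
For every $x>0$,
\begin{equation}\label{exact}
\be N(x^{1/\gamma})=Cx+C'x^\beta+a_b(x)-\int_1^\infty u(xy)(Ay^{-2}+By^{-1-\beta})dy.
\end{equation}
Moreover, $C>0$, while $C'>0$ if $\alpha<2$ and $C'=0$ if $\alpha=2$.
\end{propn}
\begin{proof}
Apply Lemma \ref{renew} with $f=m$ and $g=u$, write $\int_0^x=\int_0^\infty-\int_x^\infty$, and add $a_\rho(x)$ to both sides. This gives (\ref{exact}). As $B>0$ for $\alpha<2$ and $B=0$ for $\alpha=2$, it remains to show that $\hat u(s)>0$ for $s\in(0,1]$.

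By Lemma \ref{krein}, for $w\in\{\rho,b\}$,
\begin{equation}\label{meankrein}
-\be\ln K_w(z)=\int_0^\infty\big(1-a_w(\lambda^\gamma)\big)\frac{z\,d\lambda}{\lambda(\lambda+z)}.
\end{equation}
This is finite, since $0\le1-a_w(\lambda^\gamma)\le\min\{1,c\lambda\}$ by Lemma \ref{basic}(c). Subtract the two versions of (\ref{meankrein}) and integrate against $z^{-1-\gamma s}dz$. Since $0<\gamma s<1$, we obtain
\[\frac{\pi\,\hat u(s)}{\gamma\sin(\pi\gamma s)}=\int_0^\infty\big(\be\ln K_b(z)-\be\ln K_\rho(z)\big)z^{-1-\gamma s}dz.\]
Let $K_i$ be the function $K_\rho$ of the normalised tree $\ct_i$. Minimising separately on each piece gives
\begin{equation}\label{ksum}
K_b(z)=\sum_i\Delta_iK_i(z\Delta_i^{1/\gamma}).
\end{equation}
The logarithm is concave and each $K_i$ is strictly decreasing, so $\ln K_b(z)>\sum_i\Delta_i\ln K_i(z)$. By Proposition \ref{decomp}, the right-hand side has expectation $\be\ln K_\rho(z)$. Hence $\hat u(s)>0$.
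\end{proof}

The last two terms of (\ref{exact}) are together at most $1+(2-\beta)$ in absolute value, which proves the bound in Remark \ref{mainrem}. We return to them in Section \ref{constsec}.

\section{The second order term}\label{secondsec}

Fix $\delta\in(0,\beta/2)$, requiring also that $\delta<1/2-\beta$ if $\alpha<2$, and put $\kappa:=1/2-\delta$. Then $2\kappa>1/\alpha$, and $\kappa>\beta$ when $\alpha<2$. By (\ref{crude}) and Proposition \ref{mean}, the function $r(x):=m(x)-Cx$ satisfies
\begin{equation}\label{rbound}
|r(x)|\le c\min\{x,x^\kappa\}.
\end{equation}
Define
\[Y(x):=X(x)-m(x),\qquad\xi(t):=e^{-t/2}Y(e^t).\]
For $t\ge0$ we have $|\bar N(t)-\xi(t)|\le ce^{-\delta t}$, so it is enough to study $\xi$. Because $\sum_i\Delta_i=1$, centring (\ref{evo}) gives
\begin{equation}\label{yevo}
Y(x)=\zeta(x)+\sum_iY_i(x\Delta_i),\qquad\zeta(x):=\eta(x)-r(x)+\sum_ir(x\Delta_i).
\end{equation}
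When $\alpha<2$, about $x^{1/\alpha}$ of the numbers $x\Delta_i$ are of order one, so the last sum could be as large as $x^{1/\alpha}$. In fact its terms cancel. By Lemma \ref{pd}(b), for every $p\ge1$ and $x>0$,
\begin{equation}\label{zeta}
\|\zeta(x)\|_p\le cx^\kappa.
\end{equation}
This lets us approximate $\xi$ by sums whose terms are independent and centred given $\cg_\eps$. For $\eps\in(0,1]$ and $T\ge0$, put
\[S_\eps(t):=\sum_{v\in\Lambda_\eps}D_v^{1/2}\xi_v(t+\ln D_v),\qquad\eps(T):=e^{-\delta T/4},\qquad W_T:=\sum_{v\in\Lambda_{\eps(T)}}D_v(e^TD_v)^{-\delta}.\]

\begin{lem}\label{moments}
Let $p\ge2$.\\
(a) For $t\in\br$, $\|\xi(t)-S_\eps(t)\|_p\le c\eps^{-2}e^{-\delta t}$. In particular, $\|\xi(t)-S_{\eps(T)}(t)\|_p\le ce^{-\delta T/2}$ for $t\ge T\ge0$.\\
(b) $\sup_{t\in\br}\|\xi(t)\|_p<\infty$.\\
(c) For $T\ge0$, $\|W_T\|_p\le ce^{-\delta T/2}$.
\end{lem}
\begin{proof}
Iterating (\ref{yevo}) over $I_\eps$ gives
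\[|\xi(t)-S_\eps(t)|=e^{-t/2}\Big|\sum_{v\in I_\eps}\zeta_v(e^tD_v)\Big|\le e^{-t/2}\eps^{-2}\sum_vD_v^2|\zeta_v(e^tD_v)|.\]
So (a) follows from (\ref{zeta}) and Lemma \ref{jensen}.

For (b), let $g_p(T):=\sup_{t\le T}\|\xi(t)\|_p$, which is finite by (\ref{crude}), and let $q:=1-\delta/4$. Take $t\in[qT,T]$ and $\eps=\eps(t)$. Then $t+\ln D_v\le qT$ for all $v\in\Lambda_\eps$. Conditioning on $\cg_\eps$ gives $\|S_\eps(t)\|_2\le g_2(qT)$, and so
\[g_2(T)\le g_2(qT)+ce^{-\delta qT/2}.\]
Iterating along $T=q^{-n}$ shows that $g_2$ is bounded. For $p>2$ we have $\sum_{v\in\Lambda_\eps}D_v^{p/2}\le\eps^{p/2-1}$. Rosenthal's inequality, applied given $\cg_\eps$, then yields
\[\|\xi(t)\|_p\le c+c\eps^{1/2-1/p}g_p(qT).\]
For large $T$ the coefficient of $g_p(qT)$ is at most $1/2$. Hence $g_p(T)\le\max\{g_p(qT),2c\}$, and $g_p$ is bounded.

For (c), every word of $\Lambda_\eps$ is a child of a word of $I_\eps$. Therefore
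\[W_T\le e^{-\delta T}\eps(T)^{-2\delta}\sum_vD_v^{1+\delta}\sum_i\Delta_{vi}^{1-\delta}.\]
Since $1-\delta>1/\alpha$, Lemmas \ref{pd}(a) and \ref{jensen} complete the proof.
\end{proof}

\begin{propn}\label{cov}
There is an even positive semi-definite function $R$ with the following properties.\\
(a) For all $s,t\in\br$, $|\be\xi(s)\xi(t)-R(t-s)|\le ce^{-\delta\min\{s,t\}}$.\\
(b) For $h\in[0,1]$, $R(0)-R(h)\le ch^{\delta/4}$.\\
(c) $R(h)\to0$ as $h\to\infty$.
\end{propn}
\begin{proof}
For $q\ge1$, let $f_q(x):=q^{-1/2}\be Y(x)Y(qx)$. By (\ref{crude}) and Lemma \ref{moments}(b), $|f_q(x)|\le cx^2$ uniformly in $q$. Write $U(x):=\sum_iY_i(x\Delta_i)$. Its terms are independent and centred given the masses. Hence $\|U(x)\|_2\le cx^{1/2}$, and
\[g_q(x):=f_q(x)-\sum_i\be f_q(x\Delta_i)=q^{-1/2}\be\big(\zeta(x)Y(qx)+U(x)\zeta(qx)\big).\]
The first expression and (\ref{zeta}) applied to the second give $|g_q(x)|\le c\min\{x^2,x^{1-\delta}\}$, uniformly in $q$. Define
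\[R(\pm\ln q):=A\int_0^\infty g_q(y)y^{-2}dy.\]
As $1-\delta>\beta$, Lemma \ref{renew} shows that $|f_q(x)/x-R(\ln q)|\le cx^{-\delta}$ for all $x>0$. This is (a). Being a limit of covariances, $R$ is positive semi-definite.

For (b), let $T\ge0$ and $t\in[T,T+1]$. By (a) and Lemma \ref{moments}(b),
\[2(R(0)-R(h))\le\be(\xi(t+h)-\xi(t))^2+ce^{-\delta T}\le2\be(X(e^{t+h})-X(e^t))^2+ch^2+ce^{-\delta T}.\]
Since $X$ is non-decreasing, $\int_T^{T+1}(X(e^{t+h})-X(e^t))^2dt\le hX(e^{T+2})^2$, and this has expectation at most $che^{2T}$. Integrating over $t$ and choosing $e^T=h^{-1/4}$ gives (b).

For (c), fix $t$ and $\eps$, and let $\xi^\eps:=\be(\xi(t)|\cg_\eps)$. Then $\be\,\xi^\eps S_\eps(t+h)=0$. By Lemma \ref{moments}(a), it follows that $\be\,\xi^\eps\xi(t+h)\to0$ as $h\to\infty$. Hence
\[\limsup_{h\to\infty}|R(h)|\le ce^{-\delta t}+c\|\xi(t)-\xi^\eps\|_2.\]
The last term vanishes as $\eps\to0$, by Lemma \ref{endog} and martingale convergence. Finally, let $t\to\infty$.
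\end{proof}

We set $V:=R(0)$. To see that $V>0$, we use the fact that a piece of the tree interacts with the rest only through two points, whereas its own eigenvalue count can vary by more than this interaction can offset.

\begin{lem}\label{support}
For every $y>0$, $\bp(X(y)\ge5)>0$.
\end{lem}
\begin{proof}
Take the function that rises linearly from $0$ to $1$ along the arc from $\rho$ to $b$, and is constant on each subtree attached to the arc. It has energy $1/(\Delta_1^\beta L_1)$ and equals $1$ outside $\ct_1$. So $X(y)\ge1$ whenever $y^{1/\gamma}(1-\Delta_1)\Delta_1^\beta L_1\ge1$. This event has positive probability, because $L_1$ is unbounded and independent of $\Delta_1$.

By (\ref{evo}), $X(y)\ge\sum_{i\le3}X_i(y\Delta_i)-1$. Hence, if $\bp(X(y)\ge k)>0$ for all $y$, then $\bp(X(y)\ge3k-1)>0$ for all $y$. Apply this with $k=1$ and then with $k=2$.
\end{proof}

\begin{propn}\label{positive}
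We have $V>0$.
\end{propn}
\begin{proof}
By (\ref{crude}), we can choose $y_0>0$ with $\bp(X(4y_0)=0)>0$. By Lemma \ref{support} and monotonicity, there is a $p_0>0$ such that the events $\{X(y)=0\}$ and $\{X(y)\ge4\}$ both have probability at least $p_0$ for every $y\in[y_0,4y_0]$.

Let $x>8y_0$ and $\eps:=4y_0/x$. Given $\cg_\eps$, the variable $X(x)$ is a function of the independent marked trees $\ct_v$, $v\in\Lambda_\eps$. Its centred projections onto these trees are orthogonal, so H\'ajek's projection inequality gives
\begin{equation}\label{hajek}
\var(X(x)|\cg_\eps)\ge\sum_{v\in\Lambda_\eps}\var\big(\be(X(x)|\cg_\eps,\ct_v)\,\big|\,\cg_\eps\big).
\end{equation}
Fix $v\in\Lambda_\eps$ and let $F:=\{\rho,\rho_v,\sigma_v\}$. By Lemma \ref{basic}(b), $N^F(x^{1/\gamma})$ is the sum of two terms. One is the count for $\ct_v$ with a Dirichlet condition at both marked points. The other, $N_v^{\rm out}$ say, is determined by $\cg_\eps$ and the other pieces. By Lemma \ref{basic}(a),
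\[-1\le X(x)-N_v^{\rm out}-X_v(xD_v)\le2.\]
Consequently, $\be(X(x)|\cg_\eps,\ct_v)-\be(N_v^{\rm out}|\cg_\eps)$ is at most $2$ when $X_v(xD_v)=0$, and at least $3$ when $X_v(xD_v)\ge4$. If $D_v\ge\eps/4$, then $xD_v\in[y_0,4y_0]$, and so the corresponding term of (\ref{hajek}) is at least $p_0^2$.

It remains to count these terms. If $D_v\in[\eps,2\eps)$ and $\Delta_{v1}\in[1/4,1/2)$, then $v1\in\Lambda_\eps$ and $D_{v1}\ge\eps/4$. By Lemma \ref{renew}, the expected number of such $v$ is at least $\bp(1/4\le\Delta_1<1/2)\,A/(2\eps)$. Thus $\var X(x)\ge cx$, and Proposition \ref{cov}(a) gives $V>0$.
\end{proof}

\section{Gaussian limits and almost-sure spectral asymptotics}\label{gausssec}

Let $Z$ be a centred stationary Gaussian process with covariance $R$. By Proposition \ref{cov}(b) and Kolmogorov's criterion, we may take it to be continuous. We first compare $\xi$ with $Z$ at many times simultaneously, using Lindeberg's replacement method.

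\begin{lem}\label{lindeberg}
Let $t_1,\dots,t_n\ge T\ge0$. Suppose that $F:\br^n\to\br$ is smooth, with all partial derivatives of orders one to three bounded by $k$. Then
\[\big|\be F(\xi(t_1),\dots,\xi(t_n))-\be F(Z(t_1),\dots,Z(t_n))\big|\le ckn^3e^{-\delta T/8}.\]
\end{lem}
\begin{proof}
Let $\eps=\eps(T)$. By Lemma \ref{moments}(a), replacing $\xi$ by $S_\eps$ costs at most $ckne^{-\delta T/2}$. Let the $Z_v$ be independent copies of $Z$, independent of the tree. Given $\cg_\eps$, the process $\sum_{v\in\Lambda_\eps}D_v^{1/2}Z_v(\cdot+\ln D_v)$ has the law of $Z$.

Condition on $\cg_\eps$, replace the $\xi_v$ by the $Z_v$ one at a time, and expand $F$ to third order at each step. The first order terms vanish. By Proposition \ref{cov}(a), the second order terms differ by at most $ckn^2D_v(e^TD_v)^{-\delta}$. By Lemma \ref{moments}(b), the remainders are at most $ckn^3D_v^{3/2}$. Both series converge in $L^2$, so we may sum over all $v$. The total error is at most $ckn^3(W_T+\eps^{1/2})$, and we conclude by Lemma \ref{moments}(c).
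\end{proof}

Next we control the oscillation
\[\omega_T(h):=\sup\{|\xi(s)-\xi(t)|:\ s,t\in[T,T+1],\ |s-t|\le h\}.\]

\begin{lem}\label{modulus}
Let $p:=32/\delta$. For $T\ge0$ and $h\in(0,1]$, we have $\be\,\omega_T(h)^p\le c(h+e^{-T})$.
\end{lem}
\begin{proof}
Let $t\ge0$ and $\eps=\eps(t)$. By Proposition \ref{cov}, the variance of $S_\eps(t+h)-S_\eps(t)$ given $\cg_\eps$ is at most $c(h^{\delta/4}+W_t)$. Rosenthal's inequality and Lemma \ref{moments} then give
\[\|\xi(t+h)-\xi(t)\|_p\le c\big(h^{\delta/8}+e^{-\delta t/4}+\eps^{1/2-1/p}\big)\le c\big(h^{\delta/8}+e^{-\delta t/16}\big).\]
So $\be|\xi(t+h)-\xi(t)|^p\le ch^2$ whenever $e^{-t}\le h\le1$.

Choose $k$ with $e^{-T}\le2^{-k}<2e^{-T}$. For $j\le k$, the largest increment of $\xi$ between neighbouring points of the grid of mesh $2^{-j}$ in $[T,T+1]$ has $L^p$ norm at most $c2^{-j/p}$. Dyadic chaining now gives the stated bound when $s$ and $t$ are restricted to the grid of mesh $2^{-k}$.

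Finally, let $s\le t\le s'$, where $s$ and $s'$ are neighbours in this grid. Then $e^{s'}-e^s\le c$, so $m(e^{s'})-m(e^s)\le ce^{\kappa T}$ by (\ref{rbound}). As $X$ is non-decreasing,
\[Y(e^s)-ce^{\kappa T}\le Y(e^t)\le Y(e^{s'})+ce^{\kappa T}.\]
Therefore $|\xi(t)-\xi(s)|\le|\xi(s')-\xi(s)|+ce^{-\delta T}+ce^{-T}\xi^*$, where $\xi^*$ is the maximum of $|\xi|$ on the grid. Since $\|\xi^*\|_p\le ce^{T/p}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{functhm} and \ref{mainthm}(b)]
Lemma \ref{lindeberg} gives convergence of the finite-dimensional distributions of $\xi(T+\cdot)$ to those of $Z$, and Lemma \ref{modulus} gives tightness. The moments converge by Lemma \ref{moments}(b). The properties of $R$ are in Propositions \ref{cov} and \ref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(c)]
Let $T=2^k$ and $\ell_T:=\sqrt{2V\ln T}$. We show that, $\bp$-a.s.,
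\begin{equation}\label{block}
\ell_T^{-1}\sup_{t\in[T,2T]}\xi(t)\to1\qquad\mbox{as }k\to\infty.
\end{equation}
The same argument applies to $-\xi$, and the theorem follows on putting $t=\gamma\ln\lambda$.

Let $\xi_T^*$ and $Z_T^*$ be the maxima of $\xi$ and $Z$ over the $T^3+1$ points of the grid of mesh $T^{-2}$ in $[T,2T]$. By Lemma \ref{modulus} and a union bound, the supremum in (\ref{block}) exceeds $\xi_T^*+1$ with probability at most $c/T$. Take a smooth function $\chi:\br\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Applying Lemma \ref{lindeberg} to $F(y)=\prod_j\chi(y_j-a)$ gives, for every $a\in\br$,
\begin{align*}
\bp(\xi_T^*>a+1)&\le\bp(Z_T^*>a)+cT^9e^{-\delta T/8},\\
\bp(\xi_T^*\le a)&\le\bp(Z_T^*\le a+1)+cT^9e^{-\delta T/8}.
\end{align*}
By the Borel-Cantelli lemma, it is thus enough to prove that $\bp(|Z_T^*/\ell_T-1|>3\theta)$ is summable in $k$ for each small $\theta>0$.

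For the upper deviation, apply the Borell-TIS inequality (\cite{AT}, Chapter 2) on each unit interval. For large $T$ this gives
\[\bp(Z_T^*>(1+\theta)\ell_T)\le T\exp\Big(-\frac{((1+\theta)\ell_T-c)^2}{2V}\Big)\le T^{-\theta}.\]
For the lower deviation, Proposition \ref{cov}(c) provides an integer $l$ such that $R(h)\le\theta^2V$ for all $h\ge l$. Apply Slepian's inequality (\cite{AT}, Chapter 2) at the times $T+jl$. It shows that $Z_T^*$ stochastically dominates
\[\sqrt V\Big(\theta g_0+\sqrt{1-\theta^2}\max_{1\le j\le T/l}g_j\Big),\]
where the $g_j$ are independent standard normal variables. We have $g_0\ge-\sqrt{2\ln T}$ and $\max_jg_j\ge(1-\theta)\sqrt{2\ln T}$ outside an event of probability at most $T^{-1}+\exp(-T^\theta)$, for large $T$. When both hold, the displayed variable is at least $(1-3\theta)\ell_T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heat}(b)]
By (\ref{trace}) and (\ref{rbound}), the quantity in question equals
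\[\int_0^\infty\xi(\gamma\ln y-\gamma\ln t)\,y^{\gamma/2}e^{-y}dy+o(1).\]
By Theorem \ref{functhm} and Lemma \ref{moments}(b), this converges in distribution to the normal variable $\int_0^\infty Z(\gamma\ln y)y^{\gamma/2}e^{-y}dy$. Its variance is $\int|\Gamma(1+\gamma/2+i\gamma\omega)|^2\varrho(d\omega)$, where $\varrho$ is the spectral measure of $Z$. This is positive, because $\varrho$ has mass $V$ and $\Gamma$ has no zeros.
\end{proof}

\section{The constant term}\label{constsec}

To finish the proof of Theorem \ref{mainthm}(a), we establish the following.

\begin{propn}\label{limits}
As $x\to\infty$ outside a Lebesgue null set, $a_\rho(x)\to1-\gamma$. As $x\to\infty$ without restriction, $a_b(x)\to\gamma$ if $\alpha<2$, and $a_b(x)\to1-\gamma$ if $\alpha=2$.
\end{propn}

Given this, the last two terms of (\ref{exact}) converge to $\gamma-(2-\beta)(2\gamma-1)$ if $\alpha<2$, and to $1-\gamma=1/3$ if $\alpha=2$. These are the stated values of $C''$.

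The main point is to exclude oscillations in $x$. We do so by showing that the root forgets any boundary condition imposed far away. Let $\ct^x$ be $\ct$ with distances multiplied by $x^\beta$ and masses by $x$. On $\ct^x$, let $Q$ be the energy form minus the $L^2$ inner product. Suppose that $1$ is not an eigenvalue of $\ct^x$ with a Dirichlet condition on a finite set $F$. Then any values on $F$ have a unique \emph{critical extension}, meaning one that is $Q$-orthogonal to all functions vanishing on $F$.

Let $H(x):=Q(f,f)$, where $f$ is the critical extension of $f(\rho)=1$. The domain is the $Q$-orthogonal sum of $\br f$ and the functions vanishing at $\rho$. Counting the non-positive directions of $Q$, and then doing the same at $b$, we find
\begin{equation}\label{sign}
a_\rho(x)=\bp(H(x)\le0),\qquad a_b(x)=\bp\Big(\sum_iH_i(x\Delta_i)\le0\Big).
\end{equation}
For $F=\{\rho,\sigma\}$, critical extensions satisfy $Q(f,f)=q_0f(\rho)^2-2q_1f(\rho)f(\sigma)+q_2f(\sigma)^2$ for some coefficients $q_j$. The critical value of $Q(f,f)+wf(\sigma)^2$ subject to $f(\rho)=1$ is then
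\[M^x(w):=q_0-\frac{q_1^2}{q_2+w},\qquad w\in\br\cup\{\infty\}.\]
In particular, $M^x(0)=H(x)$.

By the resolvent expansion, $x^\beta H(x)$ and the $x^\beta q_j$ are meromorphic functions of $x^{1/\gamma}$. As $x\to0$, we have $H(x)\to0$ and $x^\beta q_1\to1/L$. So, for all but countably many $x$, these quantities are defined and $M^x$ is a M\"obius bijection with $M^x(\infty)\ne\infty$. By Fubini's theorem, this holds almost surely for each $x$ outside a null set, and we consider only such $x$ when speaking of $H(x)$ or $M^x$. The masses of the pieces have densities, so they avoid the null set almost surely. In particular, the second formula in (\ref{sign}) holds for every $x$.

Taking the critical value first in $f(\sigma)$ and then in $f(b)$ gives
\begin{equation}\label{compose}
M^x(w)=\tilde M_1^{x\Delta_1}\Big(\sum_{i\ge3}H_i(x\Delta_i)+M_2^{x\Delta_2}(w)\Big).
\end{equation}
Here the tilde means that the marked points of $\ct_1$ are exchanged, which does not alter its law. Let $\pi_x$ be the law of $H(x)$.

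\begin{lem}\label{halfline}
For all sufficiently small $y$, the absolutely continuous part of $\pi_y$ has a density that is positive almost everywhere on some half-line $(-\infty,h)$.
\end{lem}
\begin{proof}
Condition on all the normalised trees $\ct_i$, and on the $\Delta_i$ with $i\ne2,3$. Then $y':=y(\Delta_2+\Delta_3)$ is fixed, and $s:=y\Delta_2$ has a positive density on $(0,y')$. Let $\ct'$ be the tree obtained from $\ct^y$ by deleting piece $2$ and rescaling piece $3$ to have mass $y'$. Consider the event that $y\diam\ct'<1$ and $X_2(y'/2)\ge1$. The first condition does not involve $\ct_2$, and has positive probability for all small $y$. So the event has positive probability, by Lemma \ref{support}. We work on this event.

By (\ref{compose}), $H(y)=\tilde q_0-\tilde q_1^2/k(s)$, where the $\tilde q_j$ are the coefficients of piece $1$ and
\[k(s):=\tilde q_2+H_2(s)+H_3(y'-s)+\sum_{i\ge4}H_i(y\Delta_i).\]
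Let $s_0\le y'/2$ be the first jump point of $X_2$. By Lemma \ref{basic}(c), $H_3$ has no pole in $(0,y']$, so $k$ is smooth on $(0,s_0)$. The same lemma shows that $Q$ is positive definite on the functions on $\ct'$ that vanish at $\rho$. The limit $k(0+)$ is the minimum of $Q(f,f)$ over such functions with $f(b)=1$, and so $k(0+)>0$.

For $s<s_0$, $H_2(s)$ is the minimum of $Q(f,f)$ on $\ct_2^s$ subject to $f(b)=1$. Test this with $f=1+t\phi$, where $\phi\ge0$ is a first Dirichlet eigenfunction. Since $Q(\phi,\phi)\to0$ as $s\uparrow s_0$, while $\phi$ has positive integral, optimising over $t$ shows that $H_2(s)\to-\infty$.

Thus $k$ takes all small positive values, and $H(y)$, as a function of $s$, takes all values in a half-line $(-\infty,h)$. Smooth maps send null sets to null sets. So every subset of this half-line with positive Lebesgue measure has positive conditional probability. Choosing a deterministic number that $h$ exceeds with positive probability completes the proof.
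\end{proof}

\begin{lem}\label{tv}
The laws $\pi_x$ converge in total variation as $x\to\infty$.
\end{lem}
\begin{proof}
Let $\Theta_x\in[0,1]$ be the supremum, over $w$ and $w'$, of the total variation distance between the laws of $M^x(w)$ and $M^x(w')$. This is Dobrushin's coefficient, which is convex and submultiplicative as a function of a Markov kernel.

We claim that $\Theta_y<1$ for small $y$. Apply (\ref{compose}) to $\ct$ and then to $\ct_2$. Condition on the masses used and on all the resulting pieces except $\ct_3$ and $\ct_{23}$. Then
\[M^y(w)=M''\big(H'+M(H''+M'(w))\big),\]
where $M,M',M''$ are fixed M\"obius maps with $M(\infty)\ne\infty$, and $H',H''$ are independent, with laws as in Lemma \ref{halfline}. Since $H''$ is not constant, there is a $\theta>0$ such that, for every $w$, the point $H''+M'(w)$ is at distance at least $\theta$ from the pole of $M$ with probability at least $\theta$. Its image under $M$ then lies in a fixed compact interval. If $f$ is the density of the absolutely continuous part of $H'$, then $\int\min\{f(z),f(z-h)\}dz$ is positive and continuous in $h$. So the translates of the law of $H'$ by points of that interval overlap by an amount that is bounded below. The conditional Dobrushin coefficient is therefore less than one, and the claim follows by convexity.

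Now let $x>y$. Apply (\ref{compose}) repeatedly to the piece containing $\rho$, until its mass first falls below $y$. Each step multiplies this mass by an independent copy of $\Delta_1$, and $-\ln\Delta_1$ is exponentially distributed. By lack of memory, the final mass has the law of $y\Delta_1$, whatever the value of $x$. Given this mass, $M^x(w)$ is the image of a random point under the independent map belonging to the final piece. Hence, for $x,x'>y$ and all $w,w'$,
\begin{equation}\label{forget}
\mbox{the laws of $M^x(w)$ and $M^{x'}(w')$ are within total variation distance }\be\Theta_{y\Delta_1}.
\end{equation}
Taking $y$ small shows that $\Theta:=\limsup_{x\to\infty}\Theta_x<1$. On the other hand, (\ref{compose}) gives $\Theta_x\le\be(\Theta_{x\Delta_1}\Theta_{x\Delta_2})$, and so $\Theta\le\Theta^2$ by Fatou's lemma. Thus $\Theta=0$. Letting $y\to\infty$ in (\ref{forget}) shows that $(\pi_x)$ is Cauchy.
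\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
By (\ref{sign}) and Lemma \ref{tv}, $a_\rho$ converges, and so does $a_b$ when $\alpha=2$. Whenever $a_w$ converges, (\ref{meankrein}) shows that its limit is $1+\lim_{z\to\infty}\be\ln K_w(z)/\ln z$. To compute this, put
\[G(x):=xK_\rho(x^{1/\gamma})\le x,\qquad G_b(x):=xK_b(x^{1/\gamma})=\sum_iG_i(x\Delta_i),\]
where the last equality is (\ref{ksum}). Note that $G(x)$ is the least value of the energy plus the squared $L^2$ norm on $\ct^x$, subject to $f(\rho)=1$.

For $x>1$, take the first piece of $\ct^x$ that contains $\rho$ and has mass below one. Use the test function that falls linearly from $1$ to $0$ between its marked points and is constant on the attached subtrees. This shows that $G(x)$ is stochastically dominated by $1+1/(\Delta_1^\beta L_1)$. Since $\Delta_1^\beta$ is uniformly distributed and $\be L^{-1}<\infty$,
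\begin{equation}\label{gtail}
\bp(G(x)>t)\le c/t,\qquad x,t>0.
\end{equation}
In the other direction, Lemma \ref{krein}, re-rooting invariance and Proposition \ref{mean} give
\[\be\frac1{K_\rho(z)}=\be\sum_k\frac z{\lambda_k+z}\le cz^\gamma,\qquad z\ge1.\]
So $\be G(x)^{-1}\le c$ for $x\ge1$. Together, these bounds show that $\be\ln G(x)=O(1)$, that is, $\be\ln K_\rho(z)=-\gamma\ln z+O(1)$. Hence $a_\rho\to1-\gamma$. If $\alpha=2$, then $\be\ln G_b(x)\le c$ by (\ref{gtail}), and $\be\ln G_b(x)\ge\be\ln G(x)$ by the proof of Proposition \ref{mean}. Hence $a_b\to1-\gamma$ in this case too.

Suppose now that $\alpha<2$. By Lemma \ref{tv}, in (\ref{sign}) we may replace the terms $i=1,2,3$ by independent variables with the limiting law, at a cost of $o(1)$. So $a_b(x)=\be\varphi(x\Delta_*)+o(1)$ for a fixed bounded function $\varphi$. As $\Delta_*$ has a density, $a_b$ is slowly oscillating: $a_b(qx)-a_b(x)\to0$ as $x\to\infty$ and $q\to1$.

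We use the notation of the appendix, and write $\Psi(y):=\sum_jG_{3+j}(yP_j)$. By (\ref{gtail}) and the bound $G(y)\le y$, we have $\be G(y)\le c\min\{y,\ln(2+y)\}$ and $\be G(y)^2\le cy$. Given $\nu$, the Poisson sum $\Psi(x\tau)=\sum_jG_{3+j}(xJ_j)$ therefore has mean
\[\nu\int\be G(xy)\,\Pi(dy)\sim c_1\nu x^{1/\alpha},\qquad c_1\in(0,\infty),\]
and variance at most $c\nu x=o(x^{2/\alpha})$. So $x^{-1/\alpha}\Psi(x\tau)\to c_1\nu$ in probability. In particular, for each $q>1$, we have $\Psi(x\tau)\to\infty$ and $\Psi(qx\tau)/\Psi(x\tau)\to q^{1/\alpha}$ in probability. By absolute continuity, the same holds with $\Delta_*$ in place of $\tau$. The three remaining terms of $G_b$ are tight, by (\ref{gtail}). Thus $G_b(qx)/G_b(x)\to q^{1/\alpha}$, or equivalently
\[K_b(qz)/K_b(z)\to q^{-(1-\gamma)}\]
in probability. This ratio lies in $[1/q,1]$, by the definition of $K_b$. So bounded convergence and (\ref{meankrein}) give
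\[\int_0^\infty\big(1-a_b(\lambda^\gamma)\big)\frac1{\ln q}\Big(\frac1{\lambda+z}-\frac1{\lambda+qz}\Big)d\lambda\to1-\gamma\qquad\mbox{as }z\to\infty.\]
As $q\downarrow1$, the kernel converges in $L^1(d\lambda)$ to $z/(\lambda+z)^2$, uniformly in $z$. The same limit therefore holds for this kernel, whose Fourier transform in the variable $\ln(\lambda/z)$ is $\pi\omega/\sinh(\pi\omega)$. We now apply the Wiener-Pitt theorem (\cite{Kor}, Chapter II): if the convolution of a bounded slowly oscillating function with a kernel of integral one and nowhere vanishing Fourier transform has a limit at infinity, then the function has the same limit. We conclude that $a_b\to\gamma$.
\end{proof}

\appendix
\section{Appendix}

For $\alpha<2$ we use the following representation, which is \cite{PY}, Proposition 21. Let $\nu$ be a gamma variable with shape $2-\alpha$. Given $\nu$, let $(J_j)$ be the ranked points of a Poisson process of intensity $\nu\Pi$, where
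\[\Pi(dy):=\frac{y^{-1-1/\alpha}e^{-y}}{\alpha\Gamma(\beta)}dy.\]
Then $\tau:=\sum_jJ_j$ is a gamma variable with shape $1-2\beta$, and $(J_j/\tau)$ is Poisson-Dirichlet $(1-\beta,1-2\beta)$ and independent of $\tau$. We may thus take $P_j=J_j/\tau$.

The law of $\Delta_*$ is beta $(1-2\beta,3\beta)$. Its density with respect to the law of $\tau$ is proportional to $e^y(1-y)^{3\beta-1}\mathbf{1}_{\{y<1\}}$, which has a finite moment of some order greater than one. By H\"older's inequality, there is therefore a finite $q$ such that, for every function $\Phi$ and every $p\ge1$,
\begin{equation}\label{transfer}
\|\Phi(\Delta_*,(P_j))\|_p\le c\|\Phi(\tau,(P_j))\|_{pq}.
\end{equation}

\begin{lem}\label{pd}
Let $\alpha\in(1,2]$ and $p\ge1$.\\
(a) If $s>1/\alpha$, then $\|\sum_i\Delta_i^s\|_p<\infty$.\\
(b) With $r$ and $\kappa$ as in Section \ref{secondsec}, $\|\sum_ir(x\Delta_i)\|_p\le cx^\kappa$ for all $x>0$.
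\end{lem}
\begin{proof}
The terms $i\le3$ satisfy both bounds, using (\ref{rbound}) for (b). So we may assume that $\alpha<2$ and consider the terms $i\ge4$. Given $\nu$, the $n$th cumulant of a sum $\sum_jf(J_j)$ is $\nu\int f^nd\Pi$, and $\nu$ has all its moments. For $f(y)=y^s$ these integrals are finite, so (a) follows from (\ref{transfer}).

For (b), take $f(y)=r(xy)$. Since $2\kappa>1/\alpha$, (\ref{rbound}) gives $|\int f^nd\Pi|\le c_nx^{n\kappa}$ for $n\ge2$. For $n=1$ we use the equation satisfied by $m$. Taking expectations in (\ref{evo}) yields
\[\be\sum_jr(y\Delta_*P_j)=r(y)-u(y)-3\be r(y\Delta_1),\]
and the right-hand side is at most $cy^\kappa$ in absolute value, for every $y>0$. Now $\tau$ has the law of $\tau'\Delta_*$, where $\tau'$ is an independent gamma variable with shape $1+\beta$. Putting $y=x\tau'$ and averaging, we find
\[\be\nu\,\Big|\int f\,d\Pi\Big|=\Big|\be\sum_jr(x\tau P_j)\Big|\le cx^\kappa.\]
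Thus, for every $n\ge1$, the $n$th conditional cumulant of $x^{-\kappa}\sum_jr(xJ_j)$ is bounded by $c_n\nu$, uniformly in $x$. All moments of this variable are therefore bounded uniformly in $x$, and (\ref{transfer}) completes the proof.
\end{proof}

\end{document}
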